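\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\Cc{\mathsf{C}}
\newcommand\Dd{\mathsf{D}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf{E}}
\newcommand\Gg{\mathsf{G}}
\newcommand\Ll{\mathsf{L}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\tb{\mathbf{t}}
\newcommand\Z{\mathbb Z}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}

\begin{document}
\title[Recurrence of reflected random walk]
{A counting proof of recurrence of \\ reflected random walk on the half-line}
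\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50; 60J05, 60K05}
\keywords{reflected random walk, recurrence, renewal process, invariant
measure, process of reflections}

\begin{abstract}
Consider the Markov chain $X_{n+1} = |X_n - Y_{n+1}|$ driven by non-negative
i.i.d.\ random variables. Peign\'e and Woess showed that it is recurrent when
the tail of $Y_1$ is square integrable. This note gives an elementary proof,
the same for lattice and non-lattice increments. It consists in counting
differences between two independent renewal processes.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{intro}

Let $Y_1, Y_2, \dots$ be independent random variables with a common law
$\mu \ne \delta_0$ on $[0,\infty)$. \emph{Reflected random walk} from
$x \ge 0$ is the chain $X_0 = x$, $X_{n+1} = |X_n - Y_{n+1}|$. It has an
explicit invariant measure, known from {\sc Feller}~\cite{Fe},
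{\sc Kemperman}~\cite{Ke}, {\sc Knight}~\cite{Kn} and {\sc Boudiba}~\cite{Bo},
which is finite exactly when $\Ex(Y_1) < \infty$. The main result of
{\sc Peign\'e and Woess}~\cite[Thms.~3.13 and 4.11]{PW1} says that the
``quadratic tail'' condition
\begin{equation}\label{eq:quadratic}
\int_0^\infty \Prob[Y_1 \ge t]^2\,dt < \infty
\end{equation}
is enough for (topological) recurrence from every starting point. Recurrence
is positive or null according as $\Ex(Y_1)$ is finite or not, and in the
lattice case the walk observed at its reflections is positive recurrent.
Related criteria had been found by {\sc Smirnov}, who assumed
$\Ex(\sqrt{Y_1}) < \infty$, and by {\sc Rabeherimanana}~\cite{Ra}, whose
condition is weaker than \eqref{eq:quadratic}; see the account in \cite{PW2}.

The proof in \cite{PW1} first produces a finite invariant measure for the
process of reflections. It then needs the description of the essential classes
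from \cite{Bo} in the lattice case, and in the non-lattice case a 0-1 law that
rests on local contractivity, due to {\sc Leguesdron}~\cite{Le} and
{\sc Benda}~\cite{Be}. {\sc Vo}~\cite{Vo} carried the method over to
oscillating random walks on $\Z$. {\sc Vysotsky}~\cite{Vy} recovered the
criterion from results on oscillating walks on $\R$, using entrance chains,
ergodic theory and a separate irreducibility theorem.

Here we prove recurrence without an invariant measure, a 0-1 law, local
contractivity or any prior knowledge of irreducibility. In \S\ref{sect:two},
the walk is realized as the distance between two independent renewal processes.
Their first $n$ points give $n^2$ differences. Under \eqref{eq:quadratic},
these lie in an interval whose length is $o(n^2)$ in probability, so that only
a vanishing proportion of them can be $\ep$-separated. In
\S\ref{sect:recurrence} we turn this count into the recurrence
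Theorem~\ref{thm:recurrent}. The remaining assertions of the theorem of
Peign\'e and Woess are Theorems~\ref{thm:positive} and~\ref{thm:reflections},
in \S\ref{sect:positive} and \S\ref{sect:reflections}. Only textbook facts are
used without proof.

Several ingredients are borrowed. The link with two renewal processes
underlies the recurrence criterion of \cite{Ke} for oscillating walks on $\Z$;
see also {\sc Br\'emont}~\cite{Br}. The splitting of the increments into two
independent sequences is explicit in {\sc Elvey Price, Peign\'e and
Wachtel}~\cite[\S 2]{EPW}. Counting last visits is the idea behind the
theorem of {\sc Kesten, Spitzer and Whitman} on the range of a random walk
\cite[\S 4]{Sp}, and deducing recurrence from a weak law of large numbers goes
back to {\sc Chung and Ornstein}~\cite{CO}. The passage from one recurrent
value to a whole group follows {\sc Chung and Fuchs}~\cite{CF}. The
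contribution of this note is to run these arguments with two time parameters,
and to observe that this yields the entire recurrence statement.

\section{The two renewal processes}\label{sect:two}

Let $N = \sup \supp(\mu) \in (0,\infty]$, and let $\Gg$ be the closed subgroup
of $\R$ generated by $\supp(\mu)$. Either $\Gg = d\,\Z$ with $d > 0$ (the
\emph{lattice case}) or $\Gg = \R$ (the \emph{non-lattice case}). We fix a
starting point $x \ge 0$ and set
$$
\Cc(x) = \{\, |z| : z \in x + \Gg,\ |z| \le N \,\}.
$$
In the non-lattice case this is $[0,N]$, resp.\ $[0,\infty)$. If
$y \in \Cc(x)$, then $\Cc(y) = \Cc(x)$, and $|y-m| \in \Cc(x)$ for all
$m \in \supp(\mu)$. Thus the walk cannot leave $\Cc(x)$.

Let $(Y_n')$ be an independent copy of $(Y_n)$. For $i, j \ge 0$ put
$$
S_i = Y_1 + \dots + Y_i\,, \quad S_j' = Y_1' + \dots + Y_j' \AND
Z_{i,j} = S_i - S_j'\,.
$$
Of the two processes $x + S_i$ and $S_j'$, we always advance the one that lags
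behind. That is, we define a path $(i_n,j_n)$ in $\N_0^2$ which starts at
$(0,0)$ and moves from $(i,j)$ to $(i+1,j)$ if $x + Z_{i,j} \le 0$, and to
$(i,j+1)$ otherwise.

\begin{lem}\label{lem:path}
{\rm (a)} The sequence $X_n = |x + Z_{i_n,j_n}|$ is a reflected random walk
from $x$ with increment law $\mu$.\\[4pt]
{\rm (b)} If $i, j \ge 1$ and $|x + Z_{i,j}| < \min\{Y_i, Y_j'\}$, then
$X_{i+j} = |x + Z_{i,j}|$.
\end{lem}

\begin{proof}
(a) Let $\eta_{n+1}$ be the variable, $Y_{i_n+1}$ or $Y'_{j_n+1}$, used in step
$n+1$. It is added to $x + Z_{i_n,j_n}$ when that number is $\le 0$ and
subtracted otherwise, so $X_{n+1} = |X_n - \eta_{n+1}|$. The event
$[(i_n,j_n) = (i,j)]$ is determined by $Y_1, \dots, Y_i, Y_1', \dots, Y_j'$.
On that event, so are $\eta_1, \dots, \eta_n$ and the direction of the next
step. Hence $\eta_{n+1}$ has law $\mu$ and is independent of
$\eta_1, \dots, \eta_n$.

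(b) For $k < i$ and $l < j$ we have
$$
x + Z_{k,j} \le x + Z_{i,j} - Y_i < 0 \AND
x + Z_{i,l} \ge x + Z_{i,j} + Y_j' > 0\,.
$$
Before it leaves the rectangle $[0,i] \times [0,j]$, the path reaches the upper
or the right side. By the two inequalities, it then follows that side up to the
corner $(i,j)$, where it arrives at time $i+j$.
\end{proof}

\section{Recurrence}\label{sect:recurrence}

From now on, we assume \eqref{eq:quadratic}. For each $K > 0$, the
Cauchy--Schwarz inequality gives
$$
\frac1n \int_0^{n^2} \Prob[Y_1 \ge t]\,dt
\le \frac Kn + \left( \int_K^\infty \Prob[Y_1 \ge t]^2\,dt \right)^{1/2}.
$$
Letting first $n$ and then $K$ tend to infinity, we get
\begin{equation}\label{eq:truncated}
\Ex\bigl(\min\{Y_1, n^2\}\bigr) = o(n)\,.
\end{equation}
This is the only consequence of \eqref{eq:quadratic} that the present section
uses.

Fix $a \in (0,N)$, so that $q = \Prob[Y_1 \ge a] > 0$. In view of
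Lemma~\ref{lem:path}(b), call a pair $(i,j)$ of positive integers \emph{good}
if $Y_i \ge a$ and $Y_j' \ge a$. For $i, j \ge 0$, let
$$
\Dd_{i,j} = \text{closure of }\;
\{\, Z_{k,l} : k > i,\ l > j,\ (k,l) \text{ good} \,\}.
$$
The translate $\Dd_{i,j} - Z_{i,j}$ is just the set $\Dd_{0,0}$ built from the
shifted sequences $(Y_{i+n})_{n \ge 1}$ and $(Y'_{j+n})_{n \ge 1}$. Therefore
\begin{equation}\label{eq:shift}
\begin{gathered}
\Dd_{i,j} - Z_{i,j} \text{ is distributed like } \Dd_{0,0}\\
\text{and independent of } Y_1, \dots, Y_i, Y_1', \dots, Y_j'\,.
\end{gathered}
\end{equation}
(All events below can be expressed by distances from points to these sets,
which are infima of countably many random variables.) The next proposition is
the main step.

\begin{pro}\label{pro:count}
Almost surely, $0 \in \Dd_{0,0}$.
\end{pro}

\begin{proof}
Let $0 < \ep \le \min\{a,1\}$. It suffices to show that
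$p = \Prob[\dist(0,\Dd_{0,0}) \ge \ep]$ vanishes. Call $(i,j)$ \emph{final} if
it is good and $\dist(Z_{i,j},\Dd_{i,j}) \ge \ep$. By \eqref{eq:shift}, each
pair of positive integers is final with probability $q^2p$.

Any two distinct final pairs $(i,j)$ and $(k,l)$ satisfy
$|Z_{k,l} - Z_{i,j}| \ge \ep$. This holds by definition when one pair is
strictly larger than the other in both coordinates. Otherwise we may label them
so that $k \ge i$ and $l \le j$. Then
$$
Z_{k,l} - Z_{i,j} = (S_k - S_i) + (S_j' - S_l') \ge a\,,
$$
since this is a sum of non-negative terms among which $Y_k$ or $Y_j'$ occurs.

Let $M_n \le n^2$ be the number of final pairs in $\{1,\dots,n\}^2$. The
corresponding values $Z_{i,j}$ are $\ep$-separated and lie in $[-S_n',S_n]$.
Hence
$$
\ep\, M_n \le \min\{\ep + S_n + S_n'\,,\, n^2\}
\le \ep + \sum_{i=1}^n \bigl( \min\{Y_i,n^2\} + \min\{Y_i',n^2\} \bigr).
$$
Taking expectations and using \eqref{eq:truncated}, we find
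$\ep\, q^2 p\, n^2 = o(n^2)$. Thus $p = 0$.
\end{proof}

\begin{pro}\label{pro:group}
Almost surely, $\Gg \subset \Dd_{i,j}$ for all $i, j \ge 0$.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:count} and \eqref{eq:shift}, almost surely
$Z_{k,l} \in \Dd_{k,l}$ for all $k,l$. If $k > i$ and $l > j$, then
$\Dd_{k,l} \subset \Dd_{i+1,j+1}$. It follows that
$\Dd_{i,j} \subset \Dd_{i+1,j+1}$. But the sets $\Dd_{i,j}$ decrease in each
index, so almost surely they are all equal to one closed set $\Dd$.

The deterministic set $\Ll = \{ z \in \R : \Prob[z \in \Dd] = 1 \}$ is closed
and contains $0$. If $z \in \Ll$, then by \eqref{eq:shift}
$$
1 = \Prob[z \in \Dd_{1,0}] = \int \Prob[z - y \in \Dd]\,\mu(dy)\,.
$$
So $z - y \in \Ll$ for $\mu$-almost every $y$, and by closedness for every
$y \in \supp(\mu)$. Using $\Dd_{0,1}$ instead, we get $z + y \in \Ll$. Therefore
$\Gg \subset \Ll$. With probability $1$, the closed set $\Dd$ thus contains a
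countable dense subset of $\Gg$, and with it all of $\Gg$.
\end{proof}

\begin{thm}\label{thm:recurrent}
Assume \eqref{eq:quadratic}, and let $x \ge 0$. Almost surely, reflected random
walk from $x$ is absorbed by $\Cc(x)$ and visits each non-empty, relatively
open subset of $\Cc(x)$ infinitely often. In the lattice case, this means that
each point of $\Cc(x)$ is visited infinitely often.
\end{thm}

\begin{proof}
Let $y \in \Cc(x)$ with $y < N$. Write $y = |x+z|$ with $z \in \Gg$, and take
$a \in (y,N)$ in the above. By Proposition~\ref{pro:group}, there is almost
surely a sequence of good pairs along which $i,j \to \infty$ and
$Z_{i,j} \to z$. Eventually $|x + Z_{i,j}| < a \le \min\{Y_i,Y_j'\}$, and
Lemma~\ref{lem:path}(b) shows that $X_{i+j} \to y$ along that sequence.

In the non-lattice case, we apply this to all rational $y \in (0,N)$. In the
lattice case, the walk stays in the discrete set $(x+\Gg) \cup (-x+\Gg)$, so
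that $X_n = y$ infinitely often. Only the point $N$ is left, if it belongs to
$\Cc(x)$. In that case $0 = |N-N|$ also belongs to $\Cc(x)$, and each of the
infinitely many visits to $0$ is followed, independently, by a visit to $N$
with probability $\mu(\{N\}) > 0$.

In particular, the walk enters $\Cc(x)$, which it cannot leave.
\end{proof}

\section{Positive and null recurrence}\label{sect:positive}

We return to the recursion $X_{n+1} = |X_n - Y_{n+1}|$, and indicate the
starting point or initial measure by a subscript on $\Prob$ and $\Ex$. The
transition operator is $Pf(y) = \Ex\bigl(f(|y - Y_1|)\bigr)$.

Let $\lambda$ be Lebesgue measure in the non-lattice case, and $d$ times the
counting measure on $x + \Gg$ in the lattice case. With $Y$ and $Y'$
independent of law $\mu$, define $\nu$ by
$$
\int f\,d\nu = \Ex \int_{(-Y',\,Y]} f(|w|)\,\lambda(dw)
$$
for Borel functions $f \ge 0$. It is carried by $\Cc(x)$, is finite on bounded
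sets, and has total mass $2\,\Ex(Y_1)$. Up to a factor, this is the classical
measure mentioned in the Introduction. Written in this way, its invariance
amounts to exchanging two intervals. (For constant increments, compare with the
circle rotation in \cite{Vy}.)

\begin{lem}\label{lem:invariant}
The measure $\nu$ is invariant for $P$.
\end{lem}

\begin{proof}
Split $(-Y',Y]$ at $0$. By independence, we may use $Y'$ as the increment on
the right part and $Y$ on the left part. Since $\lambda$ is invariant under
translation by $\Gg$,
$$
\begin{aligned}
\int Pf\,d\nu
&= \Ex \int_{(0,\,Y]} f(|w - Y'|)\,\lambda(dw)
 + \Ex \int_{(-Y',\,0]} f(|w + Y|)\,\lambda(dw)\\
&= \Ex \int_{(-Y',\,Y-Y']} f(|w|)\,\lambda(dw)
 + \Ex \int_{(Y-Y',\,Y]} f(|w|)\,\lambda(dw)\,,
\end{aligned}
$$
which is $\int f\,d\nu$.
\end{proof}

On a continuous state space, positive recurrence may refer to mean return times
or to the existence of an invariant probability measure. We cover both
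meanings. Part (a) below is the formula of {\sc Kac}~\cite{Ka}, with its usual
proof.

\begin{thm}\label{thm:positive}
Assume \eqref{eq:quadratic}. The walk on $\Cc(x)$ is positive recurrent if
$\Ex(Y_1) < \infty$ and null recurrent otherwise, in each of the following
senses.\\[4pt]
{\rm (a)} Let $J \subset \Cc(x)$ be non-empty, bounded and relatively open, and
let $\tb = \inf\{ n \ge 1 : X_n \in J \}$. Then $0 < \nu(J) < \infty$ and
$$
\int_J \Ex_y(\tb)\,\nu(dy) = 2\,\Ex(Y_1)\,.
$$
{\rm (b)} There is an invariant probability measure on $\Cc(x)$ if and only if
$\Ex(Y_1) < \infty$.
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:recurrent} and monotone convergence,
\begin{equation}\label{eq:sweep}
\lim_{n \to \infty} \Prob_\nu[\tb \le n] = \nu\bigl(\Cc(x)\bigr) = 2\,\Ex(Y_1)\,.
\end{equation}
By invariance of $\nu$, for $n \ge 0$,
$$
\begin{aligned}
\Prob_\nu[\tb \le n+1]
&= \Prob_\nu[X_k \in J \text{ for some } 0 \le k \le n]\\
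&= \Prob_\nu[\tb \le n] + \Prob_\nu[X_0 \in J,\ \tb > n]\,.
\end{aligned}
$$
Summation over $n$ gives the formula, which in turn forces $\nu(J) > 0$.

(b) If $\Ex(Y_1) < \infty$, normalize $\nu$. Conversely, let $\pi$ be an
invariant probability measure on $\Cc(x)$. Choose $K$ such that
$J = [0,K) \cap \Cc(x)$ has $\pi(J) \ge 3/4$. Then
$\Prob_\pi[X_0 \in J,\ X_n \in J] \ge 1/2$ for all $n$. The distance between
two walks driven by the same increments never increases, so
$\Prob_y[X_n \le 2K] \ge 1/2$ for all $y \in J$ and all $n$. The strong Markov
property at time $\tb$ now yields
$$
\nu\bigl([0,2K]\bigr) = \Prob_\nu[X_n \le 2K]
\ge \tfrac12\, \Prob_\nu[\tb \le n]\,.
$$
By \eqref{eq:sweep}, $\Ex(Y_1) \le \nu\bigl([0,2K]\bigr) < \infty$.
\end{proof}

\section{The process of reflections}\label{sect:reflections}

A \emph{reflection} occurs at time $n \ge 1$ if $Y_n \ge X_{n-1}$. As
$S_n \to \infty$, this happens infinitely often. Let $R_0 = X_0$, and let $R_k$
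be the position of the walk at the time of the $k$-th reflection. By the strong
Markov property, $(R_k)$ is a Markov chain.

\begin{thm}\label{thm:reflections}
In the lattice case, \eqref{eq:quadratic} implies that $(R_k)$ is irreducible
and positive recurrent on $\Cc(x)$, for every $x \ge 0$.
\end{thm}

\begin{proof}
Fix $y \in \Cc(x)$. By Theorem~\ref{thm:recurrent}, $(X_n)$ is an irreducible,
recurrent chain on the countable set $\Cc(x)$. Its excursions from $y$ are
i.i.d., and the mean number of steps of an excursion that start at $z$ is
$\nu(z)/\nu(y)$; see \cite[Thm.~1.7.6]{No}. The definition of $\nu$ shows that
$\nu(z) \le 2d\,\Prob[Y_1 \ge z]$. Hence the number $\xi_r$ of reflections in
the $r$-th excursion satisfies
$$
\Ex_y(\xi_r) = \sum_{z \in \Cc(x)} \frac{\nu(z)}{\nu(y)}\,\Prob[Y_1 \ge z]
\le \frac{2d}{\nu(y)} \sum_{z \in \Cc(x)} \Prob[Y_1 \ge z]^2 .
$$
This is finite by \eqref{eq:quadratic}, because the tail is monotone and
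$\Cc(x)$ lies in the union of two arithmetic progressions.

Choose $m \in \supp(\mu)$ with $m \ge y$. Two increments equal to $m$ lead from
$y$ to $m-y$ and back to $y$, and both steps are reflections. So an excursion
ends with a reflection with probability at least $\mu(\{m\})^2$. The index $T$
of the first such excursion is a stopping time with finite mean. When
$R_0 = y$, the return time of $(R_k)$ to $y$ is $\xi_1 + \dots + \xi_T$, which
has finite mean by Wald's identity. Finally, from any point of $\Cc(x)$ the
walk almost surely reaches $y$, and therefore later reaches $y$ at a
reflection. Thus $(R_k)$ is irreducible.
\end{proof}

\end{document}
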